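\documentclass{amsart}
\usepackage{a4wide, enumerate, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Result}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\conf}[2]{\mbox{$(#1_#2)$\,confi}\-gu\-ra\-tion}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\paragraph}[1]{\par\vspace{.3cm}\noindent{\bf #1} ---}

\title{On symmetric geometric $(19_4)$\,configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A geometric \conf{n}{4} consists of $n$ points and $n$ lines of the real
projective plane, with four of the points on every line and four of the lines
through every point. Bokowski and Pilaud showed by computer that none exists
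for~$n=19$. This note does not achieve a simpler proof of their full theorem.
It proves a special case by hand and from first principles: no geometric
\conf{19}{4} has more than two projective symmetries. Configurations whose
symmetry group has order one or two are not excluded by this argument.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $P$ be a set of $n$ points and $L$ a set of $n$ lines. The pair $(P,L)$ is
an \defn{\conf{n}{4}} when every element of either set is incident to exactly
four elements of the other. Two versions of this notion occur below:
\begin{enumerate}[(i)]
\item the configuration is \defn{geometric} if $L$ consists of straight lines
of the real projective plane~$\bP$;
\item it is \defn{topological} if $L$ is an arrangement of pseudolines
of~$\bP$.
\end{enumerate}
A \defn{symmetry} of a geometric configuration is a projective transformation
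of~$\bP$ preserving $P$ and~$L$. The identity counts as a symmetry, and
dualities do not. General background can be found in B.~Gr\"unbaum's
book~\cite{Grunbaum}.

The existence problem is now solved in both versions. Topological
\conf{n}{4}s exist exactly for $n\ge17$~\cite{BS05,BGS}. Geometric ones exist
exactly for $n=18$ and $n\ge20$, see~\cite{Grunbaum,BS13,BP15,BP16,Cuntz,Lu}.
The last case, $n=23$, was settled by W.~Lu~\cite{Lu}, who also reports an
independent construction by W.~Strinz. The gap at $n=19$ is the theorem of
J.~Bokowski and V.~Pilaud~\cite{BP15}. Its proof generates the $4\,028$
combinatorial types of topological \conf{19}{4}s, which takes about two weeks
of computation~\cite{BP14}, and then refutes them with incidence theorems and
computer algebra.

The aim of this work was a simpler proof of that theorem, and \textbf{this aim
is not reached}. We prove only that a geometric \conf{19}{4} cannot have a
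symmetry group of order larger than two. The proof uses no computer, no
enumeration and no earlier result on configurations. Its scope is narrow:
according to~\cite{BP15}, only $19$ of the $4\,028$ types have more than two
combinatorial automorphisms, even when dualities are counted.

The closest earlier work is~\cite{Lu}. It shows that for every prime
$n\equiv3\pmod4$ the symmetry group of a geometric \conf{n}{4} is a subgroup
of~$\Z_2\times\Z_2$, and it describes the orbits when the group
is~$\Z_2\times\Z_2$. Section~\ref{sec:symmetries} and the first paragraph of
Section~\ref{sec:rectangle} are the case $n=19$ of these results
\cite[Sections~4 and~6.1]{Lu}, reproved here for completeness. A count
excluding symmetries of order four already appears in~\cite{BP15}. What we add
is the remainder of Section~\ref{sec:rectangle}, which excludes
$\Z_2\times\Z_2$ by comparing four slopes. The coordinates there are obtained
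by successive joins and intersections, in the spirit of the construction
sequences of~\cite{BS13,BP15}. This last step needs both the value~$19$ and the
straightness of the lines, since the group $\Z_2\times\Z_2$ does occur for
geometric \conf{23}{4}s~\cite{Lu} and for a topological
\conf{19}{4}~\cite{BP15}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Symmetries of \conf{19}{4}s}
\label{sec:symmetries}

Throughout, $(P,L)$ is a hypothetical geometric \conf{19}{4} and $G$ is its
symmetry group. Take two lines of~$L$ and, on each of them, two points of~$P$
different from their intersection. These four points form a projective base.
Hence $G$ acts faithfully on~$P$ and is finite. Since
$\mathrm{PGL}_3(\R)\cong\mathrm{SL}_3(\R)$, averaging a scalar product lets us
assume that $G\subset\mathrm{SO}(3)$. In a suitable affine chart, any given
non-trivial symmetry is therefore a Euclidean rotation. We call the origin~$O$
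of this chart the \defn{center} of the symmetry, and the line at infinity~$a$
its \defn{axis}.

\paragraph{Involutions}
A symmetry of order two is a half-turn in such a chart. Its fixed points are
$O$ and the points of~$a$. Its fixed lines are $a$ and the lines through~$O$.

\begin{lemma}
\label{lem:parity}
For a symmetry of order two with center~$O$ and axis~$a$:
\begin{enumerate}[(i)]
\item $O\in P$ if and only if $a\in L$;
\item if $\ell\in L$ passes through~$O$, then the point $\ell\cap a$ belongs
to~$P$ if and only if $O\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $19$ is odd, the symmetry fixes an odd number of lines of~$L$. If $O\in P$,
it fixes the four lines of $L$ through~$O$, so it must fix a fifth line of~$L$,
which can only be~$a$. The converse is the dual statement. For~(ii), the
symmetry permutes the four points of $P$ on~$\ell$, so it fixes an even number
of them. Its only fixed points on~$\ell$ are $O$ and~$\ell\cap a$.
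\end{proof}

\paragraph{Rotations of higher order}
Suppose that a symmetry has odd prime order~$q$. It fixes no point other than
its center~$O$, and no line through~$O$. Since $q$ does not divide~$4$, we get
$O\notin P$. Thus $q$ divides~$19$ and $P$ is a single orbit, contained in a
circle or in the axis. No line then contains exactly four points of~$P$, a
contradiction.

Suppose next that a symmetry has order four. All orbits other than its
center~$O$ have even size, so $O\in P$. Lemma~\ref{lem:parity}, applied to the
square of the symmetry, shows that the axis belongs to~$L$ and thus carries
four points of~$P$. The other $19-1-4=14$ points would be partitioned into
orbits of size four, which is impossible.

Any element of order larger than two has a power of order four or of odd prime
order. So all non-trivial elements of~$G$ are involutions, and $G$ is abelian.
Two distinct commuting involutions of~$\mathrm{SO}(3)$ can be diagonalized
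simultaneously. We obtain the following statement.

\begin{fact}[{\cite{Lu}}]
\label{res:klein}
If $|G|>2$, then in suitable coordinates $G$ contains the group
$V\cong\Z_2\times\Z_2$ of diagonal matrices with entries~$\pm1$ and
determinant~$1$.
\end{fact}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Geometric \conf{19}{4}s with the symmetries of a rectangle}
\label{sec:rectangle}

In this section we assume that $V\subset G$, and ``orbit'' means orbit
under~$V$. We determine the orbits, then the incidences between them, and
finally their slopes.

\paragraph{Orbits}
The three involutions of~$V$ have the vertices of the coordinate triangle as
centers and the opposite sides as axes. Each vertex is an orbit, the other
points of the sides lie in orbits of size two, and all remaining points lie in
orbits of size four. So $P$ contains one or three vertices. If it contained
three, the three sides would belong to~$L$ by Lemma~\ref{lem:parity}. They
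would carry $3+3\cdot2=9$ points of~$P$, leaving $10$ points in orbits of size
four. Therefore $P$ contains exactly one vertex~$O$.

Choose the affine chart with origin~$O$ in which $V$ acts by
$(x,y)\mapsto(\pm x,\pm y)$. By Lemma~\ref{lem:parity}\,(i), the line at
infinity~$a$ belongs to~$L$, while the two coordinate axes do not. Call
\defn{diameters} the four lines of~$L$ through~$O$. By
Lemma~\ref{lem:parity}\,(ii), their points at infinity are the four points
of~$P$ on~$a$. Call a point of $P$ \defn{ordinary} if it is finite and
different from~$O$, and a line of $L$ \defn{ordinary} if it is neither $a$ nor
a diameter. There are $14$ ordinary points and $14$ ordinary lines. An ordinary
line is \defn{oblique} if it is neither horizontal nor vertical. Its orbit then
has size four.

Each diameter contains two ordinary points. These eight points are off the
coordinate axes and form two orbits $B$ and~$B'$. Dually, each point of $P$ at
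infinity lies on two ordinary lines. These eight lines are oblique and form two
orbits $b$ and~$b'$. Let $s(B)$ and $s(B')$ be the absolute values of the
slopes of the diameters through the points of $B$ and~$B'$. Let $s(b)$ and
$s(b')$ be the absolute values of the slopes of the lines of $b$ and~$b'$. The
lines of $b\cup b'$ have the same four directions as the diameters, so
\begin{equation}
\label{eq:slopes}
\{s(b),s(b')\}=\{s(B),s(B')\}.
\end{equation}

Six ordinary points remain. An ordinary point on a coordinate axis lies on four
ordinary lines, and two points of the same axis share none of these lines. As
$4\cdot4>14$, each axis carries at most three ordinary points, hence at most
two since they come in opposite pairs. The six points therefore split into an
orbit~$C$ of four points off the axes and a pair~$D$ of opposite points on one
axis.

Likewise, the horizontal lines of~$L$ contain four ordinary points each, share
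none of them, and come in opposite pairs. So there are at most two of them, and
the same holds for vertical lines. The six remaining ordinary lines therefore
split into an orbit~$c$ of four oblique lines and a pair~$e$ of lines parallel
to one axis. After exchanging and rescaling the coordinates if necessary, $e$
consists of the lines $x=\pm1$.

\paragraph{Incidences}
We use two observations.
\begin{enumerate}[(i)]
\item An oblique line contains at most one point from each of $B,B',C,D$.
Indeed, the line joining two points of the same orbit is horizontal, vertical,
or passes through~$O$.
\item A point of $B\cup B'\cup C$ lies on at most one line from each of
$b,b',c,e$. Indeed, two lines of the same orbit meet on a coordinate axis or at
infinity.
\end{enumerate}
A line of~$c$ has four ordinary points, so it meets each of $B,B',C,D$. A point
of~$C$ is on four ordinary lines, so it lies on a line from each of
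$b,b',c,e$.

Apply Lemma~\ref{lem:parity}\,(ii) to the reflection $(x,y)\mapsto(x,-y)$,
whose center is not in~$P$. It shows that the lines of~$e$ contain no point
of~$P$ on the $x$-axis. Each of them thus contains two points of~$C$ and two
points of exactly one of $B$ and~$B'$, say of~$B$.

A point of $B\cup B'$ is on three ordinary lines. For~$B'$, these lines must
come from $b$, $b'$ and~$c$. For~$B$, they come from $c$, $e$ and exactly one
of $b$ and~$b'$, say~$b$. Finally, a line of~$b'$ has three ordinary points and
avoids~$B$, so it meets~$D$. The incidences between orbits are thus forced:
\medskip
\begin{center}
\begin{tabular}{c|cccc}
orbit of lines & $b$ & $b'$ & $c$ & $e$ \\
\hline
orbits of ordinary points met & $B,B',C$ & $B',C,D$ & $B,B',C,D$ & $B,C$
\end{tabular}
\end{center}

\paragraph{Slopes}
All points of $B$ and~$C$ have abscissa~$\pm1$. Let $\ell$ be a line of~$c$
through a point~$p\in C$ of abscissa~$1$, and write its equation as
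\[
y=u+vx,\qquad uv\ne0 .
\]
Then $p=(1,u+v)$, and the point of $B$ on~$\ell$ is $(-1,u-v)$. Both points are
off the axes, so $u\ne\pm v$, and
\[
s(B)=|u-v|.
\]

The line of~$b$ through~$p$ contains a point of~$B$, necessarily of
abscissa~$-1$. This line differs from~$\ell$, so that point is $(-1,v-u)$.
Hence $b$ consists of the four lines $y=\pm v\pm ux$, and
\[
s(b)=|u|.
\]

The point of $B'$ on~$\ell$ lies on one of these four lines. They meet~$\ell$
at $p$, at $(-1,u-v)$, and at
\[
\left(\frac{v-u}{u+v},\ \frac{u^2+v^2}{u+v}\right)
\qquad\text{and}\qquad
\left(\frac{u+v}{u-v},\ \frac{u^2+v^2}{u-v}\right).
\]
The first two points belong to $C$ and~$B$, so the point of~$B'$ is one of the
last two, and
\[
s(B')\in\left\{\frac{u^2+v^2}{|u-v|},\ \frac{u^2+v^2}{|u+v|}\right\}.
\]

The point of $D$ on~$\ell$ is either $(0,u)$ or $(-u/v,0)$. The line of~$b'$
through~$p$ differs from~$\ell$, so it contains the opposite point, $(0,-u)$ or
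$(u/v,0)$ respectively. Therefore
\[
s(b')\in\left\{|2u+v|,\ \left|\frac{v(u+v)}{v-u}\right|\right\}.
\]

By~\eqref{eq:slopes}, one of the following two cases occurs.
\begin{enumerate}[(i)]
\item $s(b)=s(B')$ and $s(b')=s(B)$. The first equality reads
$u^2+v^2=|u^2\pm uv|$. It gives either $v^2=\pm uv$, which contradicts
$v\notin\{0,u,-u\}$, or $2u^2\pm uv+v^2=0$, which has no non-zero real
solution.
\item $s(b)=s(B)$ and $s(b')=s(B')$. The first equality reads $|u|=|u-v|$, so
$v=2u$. But then $s(b')$ equals $4|u|$ or~$6|u|$, whereas $s(B')$ equals $5|u|$
or~$\frac53|u|$.
\end{enumerate}
Both cases are impossible, so $G$ does not contain~$V$.

\begin{example}
The topological \conf{19}{4} with isometry group $\Z_2\times\Z_2$ drawn
in~\cite[Section~2]{BP15} has exactly the table of incidences above. Its lines
of~$b$ meet the line at infinity on the diameters through~$B$, as in case~(ii).
For this example, the obstruction to a symmetric drawing with straight lines is
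thus that $\{4,6\}$ and $\{5,\frac53\}$ are disjoint.
\end{example}

\paragraph{Remaining cases}
The argument needs two commuting involutions. For a single involution, counting
only restricts the fixed elements. If its center is in~$P$, it fixes five
points and five lines of the configuration by Lemma~\ref{lem:parity}.
Otherwise, its fixed points in~$P$ are odd in number, lie on its axis, and
share no line of~$L$. As $4\cdot5>19$, there are one or three of them. Dually,
there are one or three fixed lines. For these cases, and for configurations
without non-trivial symmetry, the only proof of non-existence that we know
remains the computation of~\cite{BP14,BP15}.

\medskip
Together with Result~\ref{res:klein}, the exclusion of~$V$ establishes the
special case announced in the introduction.

\begin{fact}
No geometric \conf{19}{4} has a symmetry group of order larger than two.
\end{fact}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

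\end{document}
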